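\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=3.2cm,right=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\de}{\partial}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of stability for planar vortices]{A short proof of quantitative
stability for Yang--Mills--Higgs vortices in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Halavati's theorem that, for a nearly minimizing pair of
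degree $N$ on the plane, the excess of the self-dual Yang--Mills--Higgs energy
controls the squared distance to a minimizer. First we linearize the vortex
equations at the given pair and obtain a right inverse from an integration by parts
and Ladyzhenskaya's inequality. Then a contraction in $L^2$ corrects the pair to an
exact solution. The proof uses no compactness argument, no gradient flow and no
prior knowledge of the minimizers. It gives the estimate in a gauge covariant
$W^{1,2}$ norm, with constants polynomial in $|N|$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main results}
Consider a function $u:\R^2\to\C$ and a connection $\nabla=d-iA$, where $A$ is a
real one-form. We call $(u,\nabla)$ a \emph{pair} if $u$ and $A$ belong to
$W^{1,2}_{\loc}(\R^2)$. Its self-dual $U(1)$-Yang--Mills--Higgs energy is
\[
  E(u,\nabla)=\int_{\R^2}|\nabla u|^2+|F_\nabla|^2+\frac{(1-|u|^2)^2}{4}\,,
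  \qquad F_\nabla=-i\,dA\,.
\]
A pair of finite energy has a degree $N=\deg(u)$, the winding number of $u$ at
infinity, and satisfies Bogomolny's bound $E(u,\nabla)\ge2\pi|N|$ \cite{Bog}. We
write $\mathcal F_N$ for the set of pairs of degree $N$ that attain this bound.
Taubes \cite{Tau80,JT} showed that, modulo gauge, these minimizers are parametrized
by their $|N|$ zeros.

The difference $E(u,\nabla)-2\pi|N|$ is called the \emph{discrepancy}. Halavati
\cite[Theorem 1.1]{Hal} stated that, when it is small enough, some
$(u_0,\nabla_0)\in\mathcal F_N$ satisfies
\begin{equation}\label{eq:Hal}
  \|u-u_0\|_{L^2(\R^2)}^2+\|F_\nabla-F_{\nabla_0}\|_{L^2(\R^2)}^2
  \le C_{|N|}\,\big[E(u,\nabla)-2\pi|N|\big]\,.
\end{equation}
The estimate was motivated by the regularity theory in higher dimensions of
De~Philippis, Halavati and Pigati \cite{DHP}. The argument in \cite{Hal} combines
weighted Hodge decompositions, compactness, an iterated penalized minimization and a
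perturbation lemma for complex polynomials.

A second proof is due to Zhao \cite{Zhao}, who works in gauges with $A\in L^p$ for
some $2<p<\infty$. He shows that the gradient flow starting at a near minimizer
converges exponentially. This gives \eqref{eq:Hal} together with a $W^{1,2}$ bound
for $A-A_0$, and a $W^{1,2}$ bound for $u-u_0$ whose constant depends on
$\|A\|_{L^p}$. His proof needs a global well-posedness theory for the flow,
smoothing and decay estimates, and conservation of the degree. Li and Orriols
\cite[Section 2]{LO} observe that the covariant derivative of $u-u_0$ is controlled
by the discrepancy and the $L^2$ distances of the sections and of the connections.

We give a direct proof of \eqref{eq:Hal}, in the following stronger form.

\begin{thm}\label{thm:main}
There are universal constants $c,C>0$ with the following property. Let $(u,\nabla)$
be a pair of finite energy and of degree $N\in\mathbb Z$, with
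$E(u,\nabla)-2\pi|N|\le c\,(1+|N|)^{-3}$. Then there is
$(u_0,\nabla_0)\in\mathcal F_N$, with $\nabla_0=d-iA_0$, such that
\begin{multline*}
  \|u-u_0\|_{L^2(\R^2)}^2+\|\nabla u-\nabla_0u_0\|_{L^2(\R^2)}^2
  +\|A-A_0\|_{W^{1,2}(\R^2)}^2\\
  \le C(1+|N|)^2\,\big[E(u,\nabla)-2\pi|N|\big]\,.
\end{multline*}
In particular \eqref{eq:Hal} holds, with $C_{|N|}$ a universal multiple of
$(1+|N|)^2$.
\end{thm}

The same minimizer approximates the energy density
$e=|\nabla u|^2+|F_\nabla|^2+\frac14(1-|u|^2)^2$ and the Jacobian
$J=2\ang{i\nabla_1u,\nabla_2u}+(1-|u|^2)\star dA$, where
$\ang{z,z'}=\re(\bar zz')$.

\begin{corollary}\label{cor:jac}
In the setting of Theorem \ref{thm:main}, let $e_0$ and $J_0$ be the energy density
and the Jacobian of $(u_0,\nabla_0)$. Then
\[
  \int_{\R^2}|e-e_0|+|J-J_0|\le C(1+|N|)^{3/2}\sqrt{E(u,\nabla)-2\pi|N|}\,.
\]
\end{corollary}

From outside we use only the Sobolev and diamagnetic inequalities, interior $L^p$
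regularity for the Cauchy--Riemann operator, and the theorems of Riesz and Banach.
Even the existence of minimizers is not assumed.

The ideas have classical sources. Correcting an almost self-dual field by inverting
the linearization at that field is the method of Taubes \cite{Tau82}. The operator
$L$ below, and the triviality of its cokernel at an exact vortex, are well known;
see Weinberg \cite{Wei}, Stuart \cite{Stu} and Taubes \cite{Tau99}. The positivity
that we exploit is the static counterpart of the mass term that makes the Bogomolny
defect decay along the flow in the work of Demoulini \cite{Dem} and Zhao
\cite{Zhao}. Our contribution is to notice that the inversion can be carried out at
an arbitrary $W^{1,2}_{\loc}$ pair of small discrepancy, with bounds that depend
only on its energy, and that this alone proves stability.

The minimizer in Theorem \ref{thm:main} need not have the same zeros as $u$.
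Section \ref{sec:zeros}, which is not part of the proof, shows that this is
unavoidable, and hence that the intermediate statement \cite[Theorem 3.1]{Hal} needs
to be modified. We do not discuss the separate results of \cite{Hal} on closed
surfaces.

\subsection{Outline of the proof}
Let $\delta^2$ be the discrepancy. There are three steps.

\smallskip
\fbox{\textbf{Step 1.}} In Section \ref{sec:vortex} we recall that $\delta$ is the
$L^2$ norm of the defect $b$ of $(u,\nabla)$ in the vortex equations. A correction
$w$ of the pair removes the defect if $b+Lw+q(w,w)=0$, where $L$ is a first order
linear operator and $q$ is bilinear and contains no derivatives.

\smallskip
\fbox{\textbf{Step 2.}} In Section \ref{sec:linear} we expand $\|L^*\zeta\|_{L^2}^2$.
The result is a positive form plus a term proportional to $b$. The positive form is
coercive because $1-|u|^2$ is bounded in $L^2$, whatever the zero set of $u$ may be.
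This yields a bounded right inverse $G:L^2\to L^2\cap L^4$ of $L$.

\smallskip
\fbox{\textbf{Step 3.}} In Section \ref{sec:proof} we solve $g=-b-q(Gg,Gg)$ by
contraction in the ball of radius $2\delta$ of $L^2$, and take $w=Gg$.

\section{The vortex equations}\label{sec:vortex}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$ and $\|\cdot\|=\|\cdot\|_2$. The
letter $C$ denotes universal constants. Given a pair, we set
\[
  B=\star dA\,,\qquad W=\frac{1-|u|^2}{2}\,,\qquad
  \nabla_\pm=\nabla_1\pm i\nabla_2\,,\qquad \de_\pm=\de_1\pm i\de_2\,,
\]
so that $e=|\nabla u|^2+B^2+W^2$. Note that $u,A\in L^4_{\loc}$. For every
$\phi\in W^{1,2}_{\loc}(\R^2;\C)$ we have
\begin{equation}\label{eq:pointwise}
  \pm\big(|\nabla\phi|^2-|\nabla_\pm\phi|^2\big)=2\ang{i\nabla_1\phi,\nabla_2\phi}
  =B|\phi|^2+\star d\ang{i\phi,\nabla\phi}\,.
\end{equation}
The first equality is algebraic. For smooth $\phi$ and $A$ the second one follows
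from $[\nabla_1,\nabla_2]=-iB$. In general it holds in the sense of distributions,
by approximation in $W^{1,2}_{\loc}$. If $\phi$ has compact support, integration
gives
\begin{equation}\label{eq:weitz}
  \|\nabla_\pm\phi\|^2=\|\nabla\phi\|^2\mp\int_{\R^2}B|\phi|^2\,,\qquad
  \|\de_\pm\phi\|=\|d\phi\|\,.
\end{equation}

\subsection{The degree and the discrepancy}
Define the \emph{defect} of the pair by
\[
  b=(\psi,f):=(\nabla_+u,\ B-W)\,.
\]
The \emph{vortex equations} are $b=0$. The next lemma is known (see
\cite{Bog,Aig,CJ} and \cite[Lemma 2.1]{Hal}), and we prove it for completeness.

\begin{lemma}\label{lem:degree}
Let $(u,\nabla)$ be a pair of finite energy and let $S_R=\{|x|=R\}$. There is an
integer $N=\deg(u)$ such that $u$ has winding number $N$ on almost every large
circle $S_R$ for which $m(R):=\int_{S_R}e$ is small enough. Moreover
\begin{equation}\label{eq:bog}
  E(u,\nabla)=2\pi N+\|b\|^2\,.
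\end{equation}
\end{lemma}

\begin{proof}
Put $j=\ang{iu,\nabla u}$. By \eqref{eq:pointwise} we have
$e-|b|^2=J=\star d(A+j)$, and $|J|\le e$. For almost every $R\ge1$, the restriction
of $u$ to $S_R$ is of class $W^{1,2}$ and $\int_{|x|<R}J=\int_{S_R}(A+j)$. Since
$|1-|u||\le2|W|$ and $|d|u||\le|\nabla u|$, the Sobolev inequality on $S_R$ gives
$\sup_{S_R}(1-|u|)^2\le Cm(R)$. So if $m(R)$ is small, then on $S_R$ we can write
$u=|u|e^{i\theta}$ with $|u|\ge\frac12$, and the tangential components satisfy
\[
  |A+j-d\theta|=2|W|\,|A-d\theta|\le4|W|\,|\nabla u|\le2e\,.
\]
Hence $\big|\int_{|x|<R}J-\int_{S_R}d\theta\big|\le2m(R)$. As $m$ is integrable,
there are such radii $R\to\infty$ with $m(R)\to0$. It follows that
$\int_{\R^2}J=2\pi N$ for an integer $N$, and both claims follow.
\end{proof}

The conjugation $(u,A)\mapsto(\bar u,-A)$ reverses the degree and preserves the
energy and all the norms in Theorem \ref{thm:main} and Corollary \ref{cor:jac}.
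From now on we therefore fix a pair of finite energy and of degree $N\ge0$, and we
set
\[
  E=E(u,\nabla)\,,\qquad \delta=\|b\|=\sqrt{E-2\pi N}\,,\qquad K=2+4E\,.
\]
Note that $\|B\|\le\sqrt E$ and $\|W\|\le\sqrt E$.

\subsection{The equation for the correction}
To $w=(\phi,\alpha)\in W^{1,2}_{\loc}(\R^2;\C^2)$ we associate the new pair
\begin{equation}\label{eq:newpair}
  u_0=u+\phi\,,\qquad A_0=A+a\,,\qquad\text{where }a_1+ia_2=i\alpha\,.
\end{equation}
Then $(\nabla_0)_+=\nabla_++\alpha$ and $\star da=\re\de_-\alpha$, so the defect of
the new pair is
\begin{equation}\label{eq:newdefect}
  \Big(\psi+\nabla_+\phi+u\alpha+\alpha\phi\,,\ \
  f+\re(\de_-\alpha+\bar u\phi)+\tfrac12|\phi|^2\Big)\,.
\end{equation}
For $w'=(\phi',\alpha')$ define
\[
  Lw=(\nabla_+\phi+u\alpha\,,\ \de_-\alpha+\bar u\phi)\,,\qquad
  q(w,w')=(\alpha\phi'\,,\ \tfrac12\phi\bar\phi')\,.
\]
The map $q$ is bilinear over $\R$ and $|q(w,w')|\le|w|\,|w'|$. By
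\eqref{eq:newdefect}, the new pair solves the vortex equations whenever
\begin{equation}\label{eq:correction}
  b+Lw+q(w,w)=0\,.
\end{equation}
The imaginary part of the second component of \eqref{eq:correction} is one
additional equation, the usual gauge condition $\dv a=\ang{iu,\phi}$.

\section{Inverting the linearized equations}\label{sec:linear}

For $w=(\phi,\alpha)$ we write $Dw=(\nabla\phi,d\alpha)$. If $w\in W^{1,2}_{\loc}$
and $w,Dw\in L^2$, then
\begin{equation}\label{eq:lady}
  \|w\|_4^2\le\|w\|\,\|Dw\|\,,\qquad\text{and so}\qquad
  \int_{\R^2}|V|\,|w|^2\le\|V\|\,\|w\|\,\|Dw\|\quad\text{for }V\in L^2\,.
\end{equation}
Indeed, $h=|w|$ satisfies the diamagnetic inequality $|dh|\le|Dw|$. Multiplying the
two bounds $h^2\le\int_\R|h\,\de_kh|\,dx_k$, $k=1,2$, and integrating gives
Ladyzhenskaya's inequality $\|h\|_4^4\le\|h\|^2\|dh\|^2$.

\subsection{Estimates for compactly supported fields}
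The formal adjoint of $L$ acts on $\zeta=(\xi,\eta)$ by
\[
  L^*\zeta=(-\nabla_-\xi+u\eta\,,\ -\de_+\eta+\bar u\xi)\,.
\]
Part (i) of the following lemma is the main estimate of the paper.

\begin{lemma}\label{lem:estimates}
Assume that $K\delta\le\frac12$. Then:
\begin{enumerate}
\item[(i)] $\|\zeta\|^2\le2K\|L^*\zeta\|^2$ for all
$\zeta\in C_c^\infty(\R^2;\C^2)$;
\item[(ii)] $\|Dw\|^2\le4\|Lw\|^2+7K\|w\|^2$ for all compactly supported
$w\in W^{1,2}(\R^2;\C^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\nabla_+(u\eta)=\psi\eta+u\,\de_+\eta$, the cross terms in
$\|L^*\zeta\|^2$ add up to
\[
  -2\int_{\R^2}\ang{\nabla_-\xi,u\eta}+\ang{\de_+\eta,\bar u\xi}
  =2\int_{\R^2}\ang{\xi,\nabla_+(u\eta)-u\,\de_+\eta}
  =2\int_{\R^2}\ang{\xi,\psi\eta}\,.
\]
Using \eqref{eq:weitz} and $B+|u|^2=\frac12(1+|u|^2)+f$, we obtain
\begin{equation}\label{eq:key}
  \|L^*\zeta\|^2=
  \underbrace{\|D\zeta\|^2+\int_{\R^2}\frac{1+|u|^2}{2}|\xi|^2+|u|^2|\eta|^2}_{=:P}
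  \ +\int_{\R^2}f|\xi|^2+2\ang{\xi,\psi\eta}\,.
\end{equation}
To see that $P$ controls $\eta$, we use $1=|u|^2+2W$ and \eqref{eq:lady}:
\[
  \|\eta\|^2\le\|u\eta\|^2+2\sqrt E\,\|\eta\|\,\|d\eta\|
  \le\|u\eta\|^2+\tfrac12\|\eta\|^2+2E\|d\eta\|^2\,.
\]
Thus $\|\eta\|^2\le2\|u\eta\|^2+4E\|d\eta\|^2$, and therefore
$\|\zeta\|^2+\|D\zeta\|^2\le KP$. By \eqref{eq:lady} again, the last integral in
\eqref{eq:key} has absolute value at most
\[
  2\int_{\R^2}|b|\,|\zeta|^2\le2\delta\,\|\zeta\|\,\|D\zeta\|
  \le\delta KP\le\tfrac12P\,.
\]
Hence $\|\zeta\|^2\le KP\le2K\|L^*\zeta\|^2$.

(ii) By \eqref{eq:weitz}, the identity $|u|^2=1-2W$ and \eqref{eq:lady},
\begin{align*}
  \|Dw\|^2&=\|\nabla_+\phi\|^2+\|\de_-\alpha\|^2+\int_{\R^2}B|\phi|^2
  \le2\|Lw\|^2+\int_{\R^2}\big(2|u|^2+|B|\big)|w|^2\\
  &\le2\|Lw\|^2+2\|w\|^2+5\sqrt E\,\|w\|\,\|Dw\|\,.
\end{align*}
Young's inequality gives $\|Dw\|^2\le4\|Lw\|^2+(4+25E)\|w\|^2$, and $4+25E\le7K$.
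\end{proof}

\subsection{The right inverse}

\begin{proposition}\label{prop:inverse}
Assume that $K\delta\le\frac12$. There is an $\R$-linear map
$G:L^2(\R^2;\C^2)\to W^{1,2}_{\loc}(\R^2;\C^2)$ such that $LGg=g$ and
\[
  \|Gg\|\le\sqrt{2K}\,\|g\|\,,\qquad \|DGg\|\le4K\|g\|\,,\qquad
  \|Gg\|_4^2\le6K^{3/2}\|g\|^2\,.
\]
\end{proposition}

\begin{proof}
Let $Y$ be the closure of $L^*(C_c^\infty)$ in the real Hilbert space $L^2$. By
Lemma \ref{lem:estimates}(i), the rule $L^*\zeta\mapsto\int\ang{g,\zeta}$ defines a
linear functional on $Y$ of norm at most $\sqrt{2K}\|g\|$. Let
$Gg=w=(\phi,\alpha)\in Y$ be its Riesz representative. It depends linearly on $g$,
satisfies the first bound, and solves $Lw=g$ in the sense of distributions, that is,
\[
  \de_+\phi=g_1+i(A_1+iA_2)\phi-u\alpha\,,\qquad \de_-\alpha=g_2-\bar u\phi\,.
\]
As $u,A\in L^4_{\loc}$, the right-hand sides are in $L^{4/3}_{\loc}$. Interior
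regularity for $\de_\pm$ gives $w\in W^{1,4/3}_{\loc}\subset L^4_{\loc}$. The
right-hand sides are then in $L^2_{\loc}$, so $w\in W^{1,2}_{\loc}$.

Take cut-off functions $0\le\chi_R\le1$ with $\chi_R=1$ on $\{|x|\le R\}$ and
$|d\chi_R|\le1/R$. Then $\|L(\chi_Rw)\|\le\|g\|+\|w\|/R$. Applying Lemma
\ref{lem:estimates}(ii) to $\chi_Rw$ and letting $R\to\infty$, we find
\[
  \|Dw\|^2\le(4+14K^2)\|g\|^2\le16K^2\|g\|^2\,.
\]
The third bound follows from the first two and \eqref{eq:lady}.
\end{proof}

\section{A contraction and the proof of stability}\label{sec:proof}

\subsection{Proof of stability}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We take $c\le1$, so that $K\le26(1+N)$ and $K^{3/2}\delta\le C\sqrt c$. Put
$M=6K^{3/2}$. If $c$ is small enough, then $8M\delta\le1$, and in particular
$K\delta\le\frac12$. By Proposition \ref{prop:inverse} and H\"older's inequality,
\[
  \|q(Gg,Gg')\|\le M\|g\|\,\|g'\|\qquad\text{for all }g,g'\in L^2\,.
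\]
On the closed ball $\{\|g\|\le2\delta\}$ of $L^2$, the map $\Phi(g)=-b-q(Gg,Gg)$
therefore satisfies
\[
  \|\Phi(g)\|\le\delta+4M\delta^2\le2\delta\,,\qquad
  \|\Phi(g)-\Phi(g')\|\le4M\delta\,\|g-g'\|\le\tfrac12\|g-g'\|\,.
\]
Let $g$ be its fixed point. Then $w=Gg$ solves \eqref{eq:correction}, so the pair
$(u_0,\nabla_0)$ defined by \eqref{eq:newpair} solves the vortex equations.
Moreover
\begin{equation}\label{eq:w}
  \|w\|+\|Dw\|\le CK\delta\,,\qquad \|w\|_4^2\le4M\delta^2\le\delta\,.
\end{equation}
This is the required bound for $\|u-u_0\|$ and $\|A-A_0\|_{W^{1,2}}$.

Next we compare $X=(\nabla u,B,W)$ with the corresponding triple
$X_0=(\nabla_0u_0,B_0,W_0)$ of the new pair. Since $B_0=W_0$, we have
\[
  \nabla_0u_0-\nabla u=\nabla\phi-iau-ia\phi\,,\qquad B_0-B=\star da\,,\qquad
  W_0-W=\star da+f\,.
\]
Also $\|au\|^2\le\|w\|^2+2\sqrt E\,\|w\|_4^2\le CK^2\delta^2$, because
$|u|^2=1-2W$. Together with \eqref{eq:w} this gives
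\begin{equation}\label{eq:X}
  \|X_0-X\|\le CK\delta\,,
\end{equation}
which includes the required bound for $\|\nabla u-\nabla_0u_0\|$.

It remains to identify the degree. As $\|X\|^2=E$, it follows from \eqref{eq:X} that
$(u_0,\nabla_0)$ has finite energy and that $\|X\|+\|X_0\|\le C\sqrt K$. Lemma
\ref{lem:degree} gives $\|X_0\|^2=2\pi\deg(u_0)$, and so
\[
  2\pi|\deg(u_0)-N|\le\delta^2+\|X_0-X\|\big(\|X_0\|+\|X\|\big)
  \le CK^{3/2}\delta\le C\sqrt c\,.
\]
For small $c$ this forces $\deg(u_0)=N$. Hence $(u_0,\nabla_0)\in\mathcal F_N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:jac}]
Both $e$ and $J$ are quadratic forms in $X$ with constant coefficients. The integral
is thus at most $C\|X_0-X\|(\|X_0\|+\|X\|)\le CK^{3/2}\delta$.
\end{proof}

\begin{rmk}
The minimizer is produced in the gauge of $(u,\nabla)$, so it need not be smooth. It
becomes smooth after the gauge transformation $(u_0e^{i\chi},A_0+d\chi)$, where
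$\chi\in W^{2,2}_{\loc}$ solves $\Delta\chi=-\dv A_0$, because the vortex equations
are elliptic in the Coulomb gauge. Up to gauge it is therefore one of the solutions
described in \cite{Tau80,JT}.
\end{rmk}

\subsection{The zero set cannot be prescribed}\label{sec:zeros}
One might try to compare $u$ with the minimizer that has the same zeros. This fails
already in degree one, since a zero can be moved a distance $t$ at an energy cost
$o(t^2)$.

Identify $\R^2$ with $\C$. By \cite{Tau80,JT} there is, up to gauge, exactly one
$(v,\nabla^v)\in\mathcal F_1$ that vanishes at the origin. It can be taken smooth,
with $v(z)=z\gamma(z)$ for a smooth positive function $\gamma$, and $|v|\to1$ at
infinity.

\begin{proposition}\label{prop:zeros}
For small $t>0$ there are pairs $(u_t,\nabla^t)$ of degree one such that $u_t/v$
extends to a locally Lipschitz function, $u_t/v\to1$ uniformly as $t\to0$, and
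\[
  E(u_t,\nabla^t)-2\pi=O\Big(\frac{t^2}{|\log t|}\Big)\,,\qquad
  \liminf_{t\to0}\frac{\|F_{\nabla^t}-F_{\nabla^v}\|^2}{t^2}>0\,.
\]
\end{proposition}

\begin{proof}
Let $(v_t,\nabla^t)$ be the translate of $(v,\nabla^v)$ with $v_t(z)=v(z-t)$. Set
\[
  \chi_t(z)=\min\Big\{1,\frac{2\log^+(1/|z|)}{|\log t|}\Big\}\,,\qquad
  u_t(z)=\big(z-t+t\chi_t(z)\big)\gamma(z-t)\,.
\]
The function $\chi_t$ equals $1$ for $|z|\le\sqrt t$, vanishes for $|z|\ge1$, and
satisfies $\|\chi_t\|_{W^{1,2}}^2=O(1/|\log t|)$. We have
$t(1-\chi_t)\le\sqrt t\,|z|$. Also $\gamma(z-t)/\gamma(z)\to1$ uniformly, because
$|z|\gamma(z)\to1$ at infinity. This proves the claims about $u_t/v$.

The difference $\phi=u_t-v_t$ is uniformly bounded, is supported in the unit disc,
and satisfies $\|\phi\|_{W^{1,2}}^2=O(t^2/|\log t|)$. The bound on the discrepancy
now follows from \eqref{eq:bog} and from \eqref{eq:newdefect}, applied at the exact
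solution $(v_t,\nabla^t)$ with $\alpha=0$. Finally, by Fatou's lemma the lower limit
is at least $\|\de_1B_v\|^2$, where $B_v=\frac12(1-|v|^2)$. This is positive, since
$B_v(0)=\frac12$ and $B_v\to0$ at infinity.
\end{proof}

For small $t$ these pairs satisfy the hypotheses of \cite[Theorem 3.1]{Hal} with
$\Lambda=2$. That statement bounds $\|F_{\nabla^t}-F_{\nabla^v}\|^2$ by a fixed
multiple of the discrepancy, so it cannot hold in that form. There is no conflict
with \eqref{eq:Hal} or Theorem \ref{thm:main}, where the zeros of the minimizer are
free to move.

\end{document}
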